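\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Proof of a density theorem for $p$-adic $L$-values\\[5pt] and $K$-groups in cyclotomic towers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
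The generalized Bernoulli number $B_{p-r,\chi}$ determines the non-critical value
$L_p(r,\chi\omega^{1-r})$ modulo $p$. Consider the Dirichlet characters that are unramified outside a fixed finite set.
We prove that, for all $p$ outside a set of primes of upper density $O(Q^{-c})$, these values are units
simultaneously for all such characters of conductor $N\ge Q$ and all $r\le \min(N^c,p-2)$ of the right parity.
It follows that, for each $r\ge2$, the primes dividing the order of $K_{2r-2}$ of the ring of integers of some
layer of a cyclotomic tower have density zero. This extends a theorem of Horie on class numbers to all even $K$-groups.

\section{Introduction}
For a primitive Dirichlet character $\chi$ of conductor $N$, the generalized Bernoulli numbers are
\begin{align*}
B_{n,\chi}=N^{n-1}\sum_{a=1}^{N}\chi(a)B_n\Big(\frac aN\Big),
\end{align*}
where $B_n(x)$ is the Bernoulli polynomial. Let $p\nmid N$ be an odd prime, let $\omega$ be the Teichm\"uller
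character, and regard $\chi$ as taking values in $\overline{\Q}_p$. If $N>1$, $2\le n\le p-1$ and $\chi(-1)=(-1)^n$,
then the Kubota--Leopoldt $L$-function satisfies
\begin{align}
L_p(s,\chi\omega^n)\equiv-\frac{B_{n,\chi}}{n}\equiv -B_{1,\chi\omega^{n-1}} \pmod p\qquad (s\in\Z), \label{eq:kummer}
\end{align}
and all three numbers are integral \cite[Theorem 5.11 and Corollary 5.13]{WaBook}. In particular, $B_{p-r,\chi}$ is a
unit if and only if $L_p(r,\chi\omega^{1-r})$ is a unit.

For fixed $r$ and $\chi$, one expects $B_{p-r,\chi}$ to be a unit for almost all $p$. This is hard to prove because the index
moves with $p$. The exceptions are the Wolstenholme primes when $\chi=1$ and $r=3$, and the Wall--Sun--Sun primes
when $\chi=\left(\frac{\cdot}{5}\right)$ and $r=1$. Some questions of this kind were treated under the $abc$ conjecture
by Silverman \cite{Silverman} and by Maire and Rougnant \cite{MR}. Unconditional results are very recent.
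Matsusaka \cite{Matsusaka} showed that $B_{p-3}$ and $B_{p-5}$ are not both divisible by $p$ for all large $p$, and
Bachmann \cite{Bachmann} proved that there are infinitely many non-Wolstenholme primes and infinitely many non-Wieferich primes.
The proportions $1/4$ and $1/3$, respectively, were then obtained in \cite{quarter,third}.

One may also fix $p$ and vary $\chi$. Fix an integer $z\ge2$, and call a positive integer \emph{smooth} if it has no prime
factor larger than $z$. By the work of Washington \cite{Wa} and Friedman \cite{Friedman} (see also Sinnott \cite{Sinnott}),
for each $p>z$ the numbers in \eqref{eq:kummer} are units as soon as $N$ is smooth and large enough.
The threshold that this method gives is a power of $p$ (see Theorem~\ref{thm:large}).
Our main result says that for most primes the threshold can be taken independent of $p$.

\begin{thm}\label{thm:main}
There is a constant $c=c(z)>0$ with the following property. Let $\EE(Q)$ be the set of primes $p>z$ such that
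$B_{p-r,\chi}$ fails to be a unit for at least one primitive character $\chi$ of smooth conductor $N\ge Q$ and at least
one integer $r$ with
$$
1\le r\le\min(N^c,p-2),\qquad \chi(-1)=(-1)^{r-1}.
$$
Then, uniformly for $X\ge Q\ge 2$,
\begin{align}
\#\{p\in\EE(Q):\ p\le X\}\ll_z Q^{-c}\frac{X}{\log X}. \label{eq:main}
\end{align}
\end{thm}

The point is that a single exceptional set serves infinitely many characters. This is what the following application needs.
Horie \cite{Horie} proved that the primes dividing the class number of some abelian field of smooth conductor
have density zero. We show that the same is true for the finite groups $K_{2r-2}(\OO_F)$, where $\OO_F$ is the ring of integers of $F$.

\begin{thm}\label{thm:K}
Let $r\ge2$. The primes that divide $|K_{2r-2}(\OO_F)|$ for at least one abelian number field $F$ of smooth
conductor have natural density zero.
\end{thm}

For example, almost every prime divides none of the numbers $|K_2(\Z[\mu_{2^n}])|$, $n\ge1$.
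The characters with $\chi(-1)=(-1)^r$ are governed by the fixed numbers $B_{r,\chi}$, and classical methods suffice for them.
To our knowledge the result is new for the other parity, where the order of the $K$-group involves a higher regulator.

Section~2 contains the algebraic preparation, and Section~3 the counting theorem on which everything rests.
Theorem~\ref{thm:main} is proved in Section~4, and its consequences in Section~5.

The case $r=1$ bears on a conjecture of Gras. For a number field $F$, let $\TT_p(F)$ be the torsion subgroup of the
Galois group of the maximal abelian pro-$p$ extension of $F$ unramified outside $p$. The field is called
\emph{$p$-rational} if it satisfies Leopoldt's conjecture at $p$, as abelian fields do, and $\TT_p(F)$ is trivial.

\begin{conj}[Gras \cite{Gras}]\label{conj:gras}
Every number field is $p$-rational for all but finitely many primes $p$.
\end{conj}

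We do not prove this conjecture for any new field, since Theorem~\ref{thm:main} says nothing about characters of
conductor less than $Q$. What we obtain is that, for most primes, one layer decides the question for the whole tower.

\begin{cor}\label{cor:gras}
Let $F_Q$ be the real abelian field cut out by the even characters of smooth conductor less than $Q$.
For all $p$ outside a set of primes of upper density $O_z(Q^{-c})$, we have $|\TT_p(F)|=|\TT_p(F_Q)|$ for every real abelian
field $F\supseteq F_Q$ of smooth conductor.
\end{cor}

\section{Three preliminary results}
Let $\nu$ be the number of primes $\ell\le z$, and put
$$
M=2\prod_{\ell\le z}\ell,\qquad \phi=\varphi(M).
$$
Then $4\mid M$ and $\phi$ is even. For a prime $p>z$, let $m(p)$ be the largest smooth divisor of $p^{\phi}-1$.
It is a multiple of $M$. Note that $\varphi(N)$ is smooth whenever $N$ is, and that the congruence $x^\phi\equiv1$ has
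at most $2\phi$ solutions modulo a prime power. We write $\{x\}$ for the fractional part of $x$ and $\|x\|$ for the
distance from $x$ to $\Z$. Implied constants depend at most on $z$.

For $2\le n\le p-1$, put $\beta_n(x)=B_n(x)-B_n(0)$. By the von Staudt--Clausen theorem this polynomial has
$p$-integral coefficients. It satisfies
\begin{align}
\beta_n(x+1)-\beta_n(x)=nx^{n-1},\qquad \beta_n(1-x)=(-1)^n\beta_n(x). \label{eq:beta}
\end{align}

The first lemma turns one long congruence into many short ones. It is the trace argument of Washington \cite{Wa}.

\begin{lem}\label{lem:trace}
Let $p>z$ and $m=m(p)$. Let $\chi$ be a primitive character of smooth conductor $N>1$, and put
$H=\{h\in(\Z/N\Z)^\times:\ \chi(h)^m=1\}$.
\begin{itemize}
\item[{\rm(i)}] We have $-1\in H$, $|H|\le\phi m$, and $h^{\phi m}=1$ for all $h\in H$. For given $N$ and $m$,
there are $O(m^{\nu+1})$ possibilities for $H$.
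\item[{\rm(ii)}] Suppose that $2\le n\le p-1$, that $\chi(-1)=(-1)^n$, and that $B_{n,\chi}$ is not a unit.
Let $H'$ be any set of representatives of $H/\{\pm1\}$. Then, for every integer $b$ prime to $N$,
\begin{align}
\sum_{h\in H'}\chi(h)\,\beta_n\Big(\Big\{\frac{hb}{N}\Big\}\Big)=0\quad\text{in }\overline{\F}_p. \label{eq:short}
\end{align}
\end{itemize}
\end{lem}
\begin{proof}
(i) As $m$ is even, $-1\in H$. Let $G=(\Z/N\Z)^\times$, and let $G_1$ be the kernel of reduction modulo $\gcd(N,M)$.
The index of $G_1$ divides $\phi$. The group $G_1$ is a product of one cyclic $\ell$-group for each $\ell\mid N$, so it is cyclic,
and $\chi$ is injective on it because $\chi$ is primitive. Hence $|H\cap G_1|$ divides $m$, which gives $|H|\le \phi m$ and
$h^{\phi m}=1$. Finally, at most $\phi^2m$ elements of $G$ are killed by $\phi m$, and every subgroup of $G$ is generated by
$\nu+1$ elements.

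(ii) Since $\chi\ne1$, the hypothesis says that $\sum_{0<a<N}\chi(a)\beta_n(a/N)=0$ in $\overline{\F}_p$. The numbers
$\beta_n(a/N)$ reduce to elements of $\F_p$, so we may replace $\chi$ by $\chi^{p^i}$ for any $i\ge0$.
Let $e$ be a smooth common multiple of $m$ and the order of $\chi$. For $\ell\le z$ we have
$\ord_\ell(p^{\phi i}-1)=\ord_\ell(mi)$. Thus $p^\phi$ has order $e/m$ modulo $e$, and its powers are exactly the classes
$1+mj$ with $0\le j<e/m$. Therefore
$$
\sum_{0<a<N}\chi(ab^{-1})^{1+mj}\beta_n\Big(\frac aN\Big)=0\qquad (0\le j<e/m).
$$
Summing over $j$ and dividing by $e/m$, which is prime to $p$, we get \eqref{eq:short} with $H$ in place of $H'$.
By \eqref{eq:beta}, the terms for $h$ and $-h$ are equal.
\end{proof}

Next we find a progression of values of $b$ along which all the arguments in \eqref{eq:short} move slowly.

\begin{lem}\label{lem:dir}
Let $N$ be smooth, and let $m$ be a multiple of $M$ with $m\le N^{1/(2\nu)}$. Let $H$ be a subgroup of $(\Z/N\Z)^\times$
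killed by $\phi m$, and let $z\le Y\le N^{1/(2\nu\phi)}$. Then there are a divisor $T$ of $N$ with $Y/z<T\le Y$ and an integer $a$
such that, with $\eps=2T^{-1/(2\phi)}$, the following hold.
\begin{itemize}
\item[{\rm(i)}] Every prime factor of $N$ divides $N/T$.
\item[{\rm(ii)}] We have $0<\|ah/T\|\le\eps$ for all $h\in H$.
\item[{\rm(iii)}] If $h\in H$ and $vh\equiv v'\pmod N$ with $|v|,|v'|<T$, then $v'=\pm v$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\ell^k$ be the largest prime power dividing $N$, and put $N_1=\ell^{k-\ord_\ell m}$. Since $\ell^k\ge N^{1/\nu}$, we have
$N^{1/(2\nu)}\le N_1<\ell^k$. If the integer $h$ represents an element of $H$, then $h^\phi\equiv1$ modulo $\ell$, and modulo $4$ if $\ell=2$.
Hence $k\le\ord_\ell(h^{\phi m}-1)=\ord_\ell(h^\phi-1)+\ord_\ell m$, that is,
\begin{align}
h^\phi\equiv1\pmod{N_1}. \label{eq:N1}
\end{align}
Let $T$ be the largest power of $\ell$ not exceeding $Y$. Then $T>1$ and $T^\phi\le N_1$, which gives (i).
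In (iii), the congruence \eqref{eq:N1} yields $v^\phi\equiv v'^\phi\pmod{N_1}$. Both sides lie in $[0,N_1)$, so they are equal.

By \eqref{eq:N1}, the elements of $H$ lie in at most $2\phi$ classes modulo $T$. Let $R$ be the largest integer less than
$T^{1/(2\phi)}$, so that $1/R\le\eps$. Dirichlet's theorem on simultaneous approximation gives an integer $a$ with
$1\le a\le R^{2\phi}<T$ and $\|ah/T\|\le1/R$ for all $h\in H$. As $h$ is prime to $T$, we have $T\nmid ah$. This proves (ii).
\end{proof}

The third result is an effective form of the theorems of Washington \cite{Wa} and Friedman \cite{Friedman}.
It is in the spirit of their work, and we include a proof because we need this particular form.

\begin{thm}\label{thm:large}
There is a constant $C=C(z)\ge1$ with the following property. Let $p>z$ and $2\le n\le p-1$, and let $\chi$ be a primitive
character of smooth conductor $N\ge(m(p)n)^C$ with $\chi(-1)=(-1)^n$. Then $B_{n,\chi}$ is a unit.
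\end{thm}
\begin{proof}
Let $m=m(p)$, and let $H$ be as in Lemma~\ref{lem:trace}. For large $C$ we may apply Lemma~\ref{lem:dir} with $Y=N^{1/(2\nu\phi)}$.
After changing the sign of $a$ if necessary, we have $a\equiv v\pmod T$ with $1\le v\le\eps T$. Put
$$
u=\frac{vN}{T},\qquad \eta=(n+1)\eps.
$$
Then $\sqrt N\le u\le\eps N$ and $\eps\ll N^{-1/(4\nu\phi^2)}$. By taking $C$ large we can make $u$ as large, and $m\sqrt\eta$ as
small, as we please.

We claim that there is an integer $b$ such that
\begin{align}
0<b<u,\qquad \gcd(b,pM)=1,\qquad \Big\|\frac{hb}N\Big\|>\eta\quad\text{for all }h\in H\setminus\{\pm1\}. \label{eq:b}
\end{align}
The first two conditions are met by $\gg u$ integers. Given $h\in H\setminus\{\pm1\}$, choose coprime integers $j,q$ with
$1\le q\le u$ and $|qh/N-j|<1/u$.

Suppose first that $q\le\frac12\eta^{-1/2}$. Then $q<T$, because $\eta\ge1/T$, and also $|qh-jN|<N/u\le T$.
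Lemma~\ref{lem:dir}(iii) gives $h/N=j/q\pm1/N$. So $q\mid N$, and $q>1$ because $h\ne\pm1$. Every $b$ that meets the first two
conditions now satisfies $\|hb/N\|\ge 1/q-\eps>\eta$.

Suppose next that $q>\frac12\eta^{-1/2}$. Since $|h/N-j/q|<1/q^2$, any $q$ consecutive integers include at most $2\eta q+3$
values of $b$ with $\|hb/N\|\le\eta$. Thus $h$ excludes at most $(u/q+1)(2\eta q+3)\ll u\sqrt\eta$ values.
As $|H|\le\phi m$, the claim follows.

Assume that $B_{n,\chi}$ is not a unit, and choose $H'$ containing $1$. The integers $b-iu$, $0\le i\le n+1$, are prime to $N$ by
Lemma~\ref{lem:dir}(i), so \eqref{eq:short} holds for each of them. For $h\in H'\setminus\{1\}$, the function
$i\mapsto\{h(b-iu)/N\}$ is affine in this range, by \eqref{eq:b} and Lemma~\ref{lem:dir}(ii).
For $h=1$ it equals $1+(b-iu)/N$, except at $i=0$, where it equals $b/N$. Multiply the $i$th relation by
$(-1)^i\binom{n+1}{i}$ and add. This kills all polynomials in $i$ of degree at most $n$, and what remains is
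$$
0=\beta_n\Big(\frac bN\Big)-\beta_n\Big(1+\frac bN\Big)=-n\Big(\frac bN\Big)^{n-1}\quad\text{in }\overline{\F}_p.
$$
This is impossible, as $p\nmid nb$.
\end{proof}

\section{Counting the primes that satisfy a short congruence}
For $n=p-r$, the differences used above have order about $p$, so the argument fails unless $N$ exceeds a power of $p$.
We now replace it by an argument that uses many primes at once. The congruences \eqref{eq:short} force a sequence of
algebraic numbers, which has small height and does not depend on $p$, to be nearly periodic modulo $p$.
We show that this cannot happen for many primes. The idea of constructing a relation by Siegel's lemma and prolonging it by congruences
modulo many primes appears in the work of Perelli and Zannier \cite{PZ}. The use of an auxiliary polynomial of large degree
in the sequence is borrowed from Schneider's method in transcendence theory.

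\begin{thm}\label{thm:count}
Let $N\ge3$ and $T,X,L,m,r,t$ be positive integers, and let $\eps>0$. Suppose that
\begin{align}
T\mid N,\qquad T\le \frac X2,\qquad \max(6m,r,t)\le L,\qquad \eps\log N\le L^{-8}. \label{eq:hyp}
\end{align}
For $1\le i\le t$, let $c_i$ be a complex $m$th root of unity, and let
$$
x_i(w)=\frac{h_i}N+\frac{v_iw}{T},\qquad h_i,v_i\in\Z,\quad 0<h_i<N,\quad 1\le v_i\le\eps T.
$$
Assume that
\begin{itemize}
\item[{\rm(a)}] $Nx_i(w)$ is prime to $N$ for all $i$ and all $w\in\Z$;
\item[{\rm(b)}] for each $w\in\Q$, at most one of the numbers $x_1(w),\ldots,x_t(w)$ is an integer.
\end{itemize}
Let $\PP$ be the set of primes $p\in(X/2,X]$ with $p\nmid N$ for which there is a prime ideal $\mathfrak p\mid p$ of $\Z[\mu_m]$ such that
\begin{align}
\sum_{i=1}^t c_i\,\beta_{p-r}(\{x_i(w)\})\equiv0\pmod{\mathfrak p}\qquad\text{for all }w\in\Z. \label{eq:rel}
\end{align}
Then, with an absolute implied constant,
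$$
|\PP|\ll\frac{m^2\log L}{L}\cdot\frac{X}{\log X}.
$$
\end{thm}

The hypotheses imply $X/2\ge T\ge1/\eps\ge L^8$. In particular $2\le p-r\le p-1$ for $p\in\PP$. Put
$$
W=L^4X,\qquad J=\lceil\eps W\rceil\le\frac{2X}{L^4\log N},\qquad
D=\Big\lceil\frac{2mX}{L}\Big\rceil\le\frac{3mX}{L}\le\frac X2 .
$$
The sequence mentioned above is
$$
y(w)=\sum_{i=1}^t c_i\sum_{j=1}^{\lfloor x_i(w)\rfloor}\frac{1}{(x_i(w)-j)^r}\qquad(w=0,1,2,\ldots).
$$
It is well defined by (a). For $w<W$,each inner sum has at most $J$ terms.

\begin{lem}\label{lem:height}
For $0\le w<W$ there are integers $q_w\ge1$ and $n_1,\ldots,n_t\ge0$ such that
$$
q_wy(w)=n_1c_1+\cdots+n_tc_t,\qquad \log(q_w+n_1+\cdots+n_t)\ll X/L^2,
$$
with an absolute implied constant.
\end{lem}
\begin{proof}
The $i$th inner sum consists of terms $N^r/(b+jN)^r$ with $0\le j<J$, where $b=N\{x_i(w)\}$ is prime to $N$. Let $\Pi$ and $\Lambda$ be
the product and the least common multiple of the $J$ integers $b+jN$. Let $\ell\nmid N$ be a prime. If $\ell^k\le J$, then
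$\ell^k\mid\Lambda$. If $\ell^k\mid\Lambda$, then $\ell^k$ divides at least $\max(1,\lfloor J/\ell^k\rfloor)$ of these integers. Hence
$$
\ord_\ell\Pi\ge\ord_\ell J!+\ord_\ell\Lambda-\ord_\ell d_J,\qquad d_J=\operatorname{lcm}(1,\ldots,J).
$$
For $\ell\mid N$ we have $\ord_\ell\Lambda=0$ and $\ord_\ell J!\le J$. So $J!\,\Lambda$ divides $N^Jd_J\Pi$. Since
$\Pi\le(JN)^J$ and $\log d_J\ll J$, we get $\log\Lambda\ll J\log N$. Take for $q_w$ the product of the $t$ numbers $\Lambda^r$.
Each inner sum is at most $JN^r$, and $rtJ\log N\le2X/L^2$.
\end{proof}

The next lemma is the zero estimate.

\begin{lem}\label{lem:zero}
Let $P\in\C[w,Y]$ be nonzero, with $\deg_wP<D$ and $\deg_YP<L$. Then $P(w,y(w))\ne0$ for more than $12W/L^3$ integers $w\in[0,W)$.
\end{lem}
\begin{proof}
For $k\ge1$ we have $y(w+kT)=y(w)+R_k(w)$, where
$$
R_k(w)=\sum_{i=1}^tc_i\sum_{j=0}^{kv_i-1}\frac1{(x_i(w)+j)^r}.
$$
We first show that
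\begin{align}
R_k(w)\ne\rho(w+kT)-\rho(w)\qquad\text{for all }\rho\in\C(w). \label{eq:nonsum}
\end{align}
Adding $kT$ to $w$ adds $kv_i$ to $x_i(w)$. So, by (b), the poles of the terms of $R_k$ lie in distinct classes modulo $kT\Z$.
In particular some class contains exactly one pole of $R_k$. If $\rho$ has no pole in this class, then neither has
$\rho(w+kT)-\rho(w)$. Otherwise let $w_1\le w_2$ be the extreme poles of $\rho$ in the class. Then the difference has
the two poles $w_1-kT$ and $w_2$. This proves \eqref{eq:nonsum}.

Write $P=P_0(w)F_1\cdots F_e$, where each $F_j$ is irreducible of positive degree in $Y$, so that $e<L$. Let $F$ be one of
the $F_j$, of degree $a$ in $w$ and $b$ in $Y$, and let $1\le k<L$. The denominator $V$ of $R_k$ has degree at most
$\Delta=L^3\eps T$. Put
$$
F^{(k)}(w,Y)=V(w)^b\,F\big(w+kT,\,Y+R_k(w)\big).
$$
The resultant of $F$ and $F^{(k)}$ with respect to $Y$ is a polynomial in $w$ of degree at most $2ab+b^2\Delta$.
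It is not zero. Indeed, otherwise $F$ and $F^{(k)}$ would be proportional over $\C(w)$, and the mean $\rho(w)$ of the roots of $F$
would contradict \eqref{eq:nonsum}. As $F$ and $k$ vary, the total number of roots of these resultants is therefore at most
$L(2DL+L^2\Delta)$.

Suppose that the lemma is false. Call an integer $w\in[0,W)$ \emph{good} if $F_j(w,y(w))=0$ for some $j$.
At most $12W/L^3+D$ integers in $[0,W)$ are not good. Since $L\ge6$, the number of $w$ for which
$w,w+T,\ldots,w+(L-1)T$ are all good is at least
$$
W-LT-L\Big(\frac{12W}{L^3}+D\Big)\ge\frac W2=\frac{L^4X}2.
$$
For each such $w$, two of these $L$ integers belong to the same factor $F_j$, and then the smaller of the two is a root of one of the
resultants. So the number of such $w$ is at most
$$
L^2(2DL+L^2\Delta)\le L^3X+T<\frac{L^4X}2,
$$
a contradiction.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:count}.} All implied constants in this proof are absolute. Put $\Theta=mX(\log L)/L$.
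We look for a polynomial
$$
P(w,Y)=\sum_{k=0}^{D-1}\sum_{l=0}^{L-1}a_{k,l}\binom wkY^l,\qquad a_{k,l}\in\Z,
$$
such that
\begin{align}
P(w,y(w))=0\qquad(0\le w<X). \label{eq:init}
\end{align}
For $0\le w<W$ and $k<D$, we have $\binom wk\le(eW/D)^D\le(eL^5)^D\le e^{O(\Theta)}$. By Lemma~\ref{lem:height}, each number
$q_w^L\binom wky(w)^l$ is thus a linear combination of the $m$th roots of unity, with integer coefficients at most $e^{O(\Theta)}$.
So \eqref{eq:init} follows from $mX$ linear equations with such coefficients in $DL\ge2mX$ unknowns. Since $\log(DL)\ll\Theta$,
Siegel's lemma gives a nonzero solution with $|a_{k,l}|\le e^{O(\Theta)}$. For this solution,
\begin{align}
\Phi(w):=q_w^LP(w,y(w))\in\Z[\mu_m],\qquad |\operatorname{Norm}\Phi(w)|\le e^{O(m\Theta)}\qquad(0\le w<W). \label{eq:norm}
\end{align}

Let $p\in\PP$. Call an integer $w\in[0,W)$ \emph{regular for $p$} if $x_i(w)-j$ is a $p$-adic unit for all $i$ and all $1\le j\le J$.
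This depends only on $w$ modulo $p$. As $1\le v_i<p$, at most $tJ$ residue classes are excluded, and they contain at most
$tJ(2W/X+1)\le6W/L^3$ integers of $[0,W)$.

If $w$ is regular for $p$, then $y(w)$ is $\mathfrak p$-integral. By \eqref{eq:beta}, \eqref{eq:rel} and Fermat's little theorem,
$$
\sum_{i=1}^tc_i\,\beta_{p-r}(x_i(w))\equiv(p-r)\sum_{i=1}^tc_i\sum_{j=1}^{\lfloor x_i(w)\rfloor}(x_i(w)-j)^{p-1-r}
\equiv-r\,y(w)\pmod{\mathfrak p}.
$$
The left side is a polynomial in $w$ with $p$-integral coefficients, and so is $\binom wk$ for $k<D<p$.
Let $w'$ be the least nonnegative residue of $w$ modulo $p$. Then $w'<X$ and $y(w)\equiv y(w')\pmod{\mathfrak p}$, so
\eqref{eq:init} gives $\Phi(w)\equiv0\pmod{\mathfrak p}$.

We may assume that $\PP$ is not empty. By double counting, all but at most $12W/L^3$ integers $w\in[0,W)$ are regular for at least
half of the primes in $\PP$. By Lemma~\ref{lem:zero}, one of these has $\Phi(w)\ne0$. The norm of this $\Phi(w)$ is a nonzero integer
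with at least $|\PP|/2$ prime factors larger than $X/2$. Now \eqref{eq:norm} yields $|\PP|\log(X/2)\ll m\Theta$. \qed

\section{Proof of Theorem \ref{thm:main}}
We first note that $m(p)$ is rarely large:
\begin{align}
\#\{z<p\le X:\ m(p)>Z\}\ll Z^{-1/(2\nu)}\frac X{\log X}\qquad(X\ge Z\ge2). \label{eq:mp}
\end{align}
Indeed, if $m(p)>Z$, then for some $\ell\le z$ the largest power of $\ell$ not exceeding $Z^{1/(2\nu)}$ divides $p^\phi-1$.
This leaves at most $2\phi$ classes for $p$ modulo that power, and the Brun--Titchmarsh inequality applies.

With $C$ as in Theorem~\ref{thm:large}, put
$$
\gamma=\frac1{36\nu\phi^2},\qquad\delta=\frac{\gamma}{3(\nu+6)},\qquad c=\frac{\delta}{4\nu C}.
$$
We may assume throughout that $Q$ is large in terms of $z$. The main step is to prove that, for integers $X\ge Q$,
\begin{align}
\#\big(\EE(Q)\cap(X/2,X]\big)\ll Q^{-2c}\frac{X}{\log X}. \label{eq:dyadic}
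\end{align}

\noindent{\it Proof of \eqref{eq:dyadic}.} By \eqref{eq:mp}, it suffices to count the primes with $m=m(p)\le Q^\delta$.
For each of them choose $\chi$, $N$ and $r$ as in the definition of $\EE(Q)$. Theorem~\ref{thm:large} shows that
$N<(mp)^C\le X^{2C}$. Setting $U=\min(N,X)$, we therefore have
\begin{align}
U\ge Q,\qquad N\le U^{2C},\qquad m\le U^\delta,\qquad r\le N^c\le U^\delta. \label{eq:U}
\end{align}
Let $H$ be the group of Lemma~\ref{lem:trace}. An embedding $\Q(\mu_m)\to\overline{\Q}_p$ determines a prime ideal
$\mathfrak p\mid p$, and identifies the restriction of $\chi$ to $H$ with a homomorphism $\theta:H\to\mu_m\subset\C$.
We call $(N,r,m,H,\theta)$ the \emph{type} of $p$. By \eqref{eq:U} and Lemma~\ref{lem:trace}(i), the number of types with a given $N$ is
$O(U^{\delta(\nu+4)})$.

Fix a type, and apply Lemma~\ref{lem:dir} with $Y=U^{1/(2\nu\phi)}$. The resulting $T$, $a$ and $\eps$ do not depend on $p$, and
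$\eps\ll U^{-9\gamma}$. From each pair $\pm h$ in $H$, select the element for which
$$
ah\equiv v_h\pmod T,\qquad 1\le v_h\le\eps T.
$$
Let $H'$ be the set of selected elements, represented by integers in $(0,N)$. We apply Theorem~\ref{thm:count} with
$$
x_h(w)=\frac hN+\frac{v_hw}T,\qquad c_h=\theta(h)\qquad(h\in H'),\qquad L=\lfloor U^\gamma\rfloor.
$$
The conditions \eqref{eq:hyp} hold by \eqref{eq:U}, because $T\le X^{1/4}$, $|H'|\le\phi m$ and $\log N\ll\log U$.
Condition (a) follows from Lemma~\ref{lem:dir}(i). To check (b), suppose that $x_h(w)$ and $x_{h'}(w)$ are both integers.
Eliminating $w$, we get $v_{h'}h\equiv v_hh'\pmod N$. Then $v_h=v_{h'}$ by Lemma~\ref{lem:dir}(iii). So $(h-h')/N$ is an integer, and $h=h'$.

For $w\in\Z$, the integer $b=1+awN/T$ is prime to $N$ and satisfies $\{hb/N\}=\{x_h(w)\}$ for $h\in H'$.
Thus Lemma~\ref{lem:trace}(ii) shows that every prime of the given type satisfies \eqref{eq:rel}.
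By Theorem~\ref{thm:count}, the number of primes of all types with a given $N$ is
$$
\ll U^{\delta(\nu+4)}\cdot U^{2\delta-\gamma}\log U\cdot\frac{X}{\log X}\ll U^{-\gamma/2}\frac X{\log X}.
$$
It remains to sum over the smooth $N$ in $[Q,X^{2C}]$. There are $O((\log X)^\nu)$ of them, and so
$$
\sum_N\min(N,X)^{-\gamma/2}\ll Q^{-\gamma/4}\prod_{\ell\le z}\frac1{1-\ell^{-\gamma/4}}+X^{-\gamma/2}(\log X)^\nu\ll Q^{-\gamma/4}.
$$
Since $2c\le\gamma/4$, this proves \eqref{eq:dyadic}. \qed

\medskip
\noindent{\it Proof of \eqref{eq:main}.} We have $X/\sqrt Q\ge\sqrt X$, so there are $O(Q^{-1/2}X/\log X)$ primes up to $X/\sqrt Q$.
The other primes up to $X$ lie in intervals $(X'/2,X']$, where $X'$ is a power of $2$ with $\sqrt X\le X'<2X$.
Now use $\EE(Q)\subseteq\EE(\sqrt Q)$, apply \eqref{eq:dyadic} to $X'$ and $\sqrt Q$, and sum over $X'$. \qed

\medskip
\noindent{\it Remark.} Take $Q=X^\alpha$ with $0<\alpha\le1$. Then, for the weights $r$ covered by Theorem~\ref{thm:main},
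the threshold $X^\alpha$ works for all but $O(X^{1-c\alpha})$ primes $p\le X$. We have made no attempt to optimize $c$.

\section{Proofs of Theorem \ref{thm:K} and Corollary \ref{cor:gras}}
The following lemma is a standard consequence of known theorems.

\begin{lem}\label{lem:K}
Let $r\ge2$ and $p>\max(z,r+1)$. Let $F$ be an abelian field of smooth conductor such that $p$ divides $|K_{2r-2}(\OO_F)|$.
Then there is a character $\chi$ of $\Gal(F/\Q)$, cutting out a field $F_\chi$, such that $p$ divides $|K_{2r-2}(\OO_{F_\chi})|$ and,
if $\chi\ne1$, one of the following holds:
\begin{itemize}
\item[{\rm(i)}] $\chi(-1)=(-1)^r$ and $B_{r,\chi^{-1}}$ is not a unit;
\item[{\rm(ii)}] $\chi(-1)=(-1)^{r-1}$ and $B_{p-r,\chi}$ is not a unit.
\end{itemize}
\end{lem}
\begin{proof}
By the Quillen--Lichtenbaum conjecture, which is a theorem through the work of Rost and Voevodsky
(see \cite[Chapter VI, \S8]{Weibel}), we have
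$$
K_{2r-2}(\OO_F)/p\cong\mathcal H(F):=H^2_{\text{\rm\'et}}(\OO_F[1/p],\mu_p^{\otimes r}).
$$
Let $E=F(\mu_p)$. Its degree is prime to $p$, so $\mathcal H(F')=\mathcal H(E)^{\Gal(E/F')}$ for every subfield $F'$.
Let $\chi$ be a character occurring in $\mathcal H(F)\otimes\overline{\F}_p$. Then $\mathcal H(F_\chi)\ne0$, which is the first assertion.

The Kummer sequence gives an exact sequence
$$
0\to\operatorname{Pic}(\OO_E[1/p])\otimes\mu_p^{\otimes(r-1)}\to\mathcal H(E)\to\bigoplus_{v\mid p}\mu_p^{\otimes(r-1)}.
$$
The primes above $p$ are totally ramified in $E/F$, and $0<r-1<p-1=[E:F]$. So the last term has no nonzero element fixed by $\Gal(E/F)$.
Hence $\chi\omega^{1-r}$ occurs in $A=\operatorname{Cl}(E)\otimes\overline{\F}_p$.

We use two facts about $A$. If an odd character $\psi\ne\omega$ occurs in $A$, then $B_{1,\psi^{-1}}$ is not a unit.
This is the generalized Herbrand theorem, and it is contained in the class group formula of Mazur and Wiles \cite{MW}.
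If an even character $\psi$ occurs in $A$, then so does $\omega\psi^{-1}$, by Leopoldt's reflection theorem \cite{Leopoldt}.

Let $\chi\ne1$. If $\chi\omega^{1-r}$ is odd, then $B_{1,\chi^{-1}\omega^{r-1}}$ is not a unit. If it is even, then $\chi^{-1}\omega^r$
occurs in $A$, and $B_{1,\chi\omega^{-r}}$ is not a unit. By \eqref{eq:kummer} with $n=r$ and $n=p-r$, these are the cases (i) and (ii).
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:K}.} Take $Q$ large, with $Q^c\ge r$. Let $p>\max(z,r+1)$ be one of the primes in question,
and let $\chi$, of conductor $N$, be given by Lemma~\ref{lem:K}.

If $N<Q$, then $p$ divides the order of one of finitely many finite groups. This accounts for finitely many primes.
If $N\ge Q$ and (i) holds, then Theorem~\ref{thm:large} gives $m(p)>Q^{1/C}/r$. If $N\ge Q$ and (ii) holds, then $p\in\EE(Q)$.
By \eqref{eq:mp} and Theorem~\ref{thm:main}, the primes in question have upper density
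$$
\ll\big(rQ^{-1/C}\big)^{1/(2\nu)}+Q^{-c}.
$$
The theorem follows on letting $Q\to\infty$. \qed

\medskip
\noindent{\it Proof of Corollary \ref{cor:gras}.} Let $F$ be a real abelian field in which the odd prime $p$ is unramified.
By Coates's formula \cite[Appendix 1]{Coates} and the $p$-adic class number formula \cite[Theorem 5.24]{WaBook},
the number $|\TT_p(F)|$ equals $\prod_{\chi\ne1}L_p(1,\chi)$ up to a $p$-adic unit, where $\chi$ runs over the characters of $F$.

Now let $F\supseteq F_Q$ have smooth conductor, and let $p>z$ lie outside $\EE(Q)$. Every character of $F$ that is not a character of
$F_Q$ has conductor at least $Q$. By \eqref{eq:kummer} and the definition of $\EE(Q)$ with $r=1$, its factor is a unit. \qed

\end{document}
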